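\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ud}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Uniform Spanning Tree Branch in Topological Polygons:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wu proved that a branch of the uniform spanning tree in a polygon with alternating wired and free sides converges to a variant of $\SLE_2$. We give a simpler proof. The density of ordinary loop-erased random walk with respect to the branch is a ratio of two harmonic functions at the tip, times a decreasing factor. Girsanov's theorem then gives the drift without any computation of that factor. We need neither a Poisson kernel with mixed boundary conditions nor a partial differential equation. The proof includes tightness, and it works in every Jordan domain.
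\end{abstract}

\section{Introduction}

We reprove the theorem of Liu and Wu~\cite{LW} on the scaling limit of a branch of the uniform spanning tree (UST) with alternating boundary conditions. Let $N\ge2$. A \emph{polygon} $(\Omega;x_1,\ldots,x_{2N})$ is a Jordan domain with $2N$ distinct boundary points, listed counterclockwise. We write $(xy)$ for the counterclockwise arc from $x$ to $y$, and $[xy]$ for its closure. The arcs $A_j=[x_{2j-1}x_{2j}]$ are called \emph{wired}, and the other $N$ closed arcs are called \emph{free}.

A polygon $(\Omega^\delta;x_1^\delta,\ldots,x_{2N}^\delta)$ is \emph{discrete} if its boundary is a path in $\delta\Z^2$ and its marked points are vertices. We identify it with the graph of all vertices and edges in its closure. Choose a spanning tree uniformly among those containing the wired arcs $A_1^\delta,\ldots,A_N^\delta$. Follow the tree from $A_1^\delta$ towards $A_N^\delta$, and stop on reaching $A_2^\delta\cup\cdots\cup A_N^\delta$. This path is the \emph{branch} $\gamma_\delta$. It is an initial segment of a loop-erased random walk (LERW).

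Curves are taken up to reparameterization, with the metric
\begin{equation}\label{eq:metric}
d(\gamma,\gamma')=\inf\sup_{t\in[0,1]}|\gamma(t)-\gamma'(t)|,
\end{equation}
the infimum being over parameterizations. Discrete polygons \emph{converge} to a polygon if each of the $2N$ boundary arcs converges in this metric.

The limit is described by the slit map of~\cite{LPW}. This is the unique conformal map $\phi$ from $\Omega$ onto a rectangle $(0,1)\times(0,K)$ with horizontal slits that sends $x_1,x_2,x_{2N-1},x_{2N}$ to $0,1,1+iK,iK$ and sends $A_2,\ldots,A_{N-1}$ to the slits. The slits are attached to the right side. For the half-plane $\HH$ with marked points $\by=(y_1<\cdots<y_{2N})$, denote this map by $f(\cdot;\by)$, and put
\[
\PartF(w;\by)=f'(w;\by),\qquad y_1<w<y_2 .
\]

\begin{theorem}\label{thm:main}
Suppose that the discrete polygons $(\Omega^\delta;x_1^\delta,\ldots,x_{2N}^\delta)$ converge to $(\Omega;x_1,\ldots,x_{2N})$. Then $\gamma_\delta$ converges in law, for the metric~\eqref{eq:metric}, to a simple curve $\gamma$ that meets $\partial\Omega$ only at its endpoints. Let $\LX$ be its starting point.
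\begin{enumerate}[label=(\arabic*)]
\item The point $\phi(\LX)$ is uniformly distributed on $(0,1)$.
\item Let $\varphi:\Omega\to\HH$ be conformal, with $\varphi(x_1)<\cdots<\varphi(x_{2N})$. Given $\LX$, the curve $\varphi(\gamma)$ is the Loewner chain driven by the solution of
\begin{equation}\label{eq:sde}
\ud W_t=\sqrt2\,\ud B_t+2(\partial_w\log\PartF)(W_t;V_t)\,\ud t,\qquad
\ud V_t^j=\frac{2\,\ud t}{V_t^j-W_t}\quad(1\le j\le 2N),
\end{equation}
run until $\varphi(x_1)$ or $\varphi(x_2)$ is swallowed. Here $B$ is a standard Brownian motion, $W_0=\varphi(\LX)$ and $V_0^j=\varphi(x_j)$.
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{LW}, without the hypothesis that $\partial\Omega$ is $C^1$. The proof has three parts.
\begin{itemize}
\item In Section~\ref{sec:start}, Dirichlet's principle shows that the potential of the unit current converges to $\Im\phi$. One summation by parts then gives the law of $\LX$.
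\item In Section~\ref{sec:end}, we show that the branch ends promptly once it comes near $[x_2x_1]$. To keep it away from the free arcs, we use that effective resistance is a supermartingale when the tree is explored.
\item In Section~\ref{sec:drive}, we compare the branch with LERW in the fully wired domain. The density has the form $R_nY_n$, where $R_n$ is bounded above and below and has an explicit limit, and $Y_n$ decreases. This gives both tightness and~\eqref{eq:sde}.
\end{itemize}

The observable in~\cite{LW} is the conditional density of the point where the tree path reaches $A_N$. It has to be constructed from hyperelliptic integrals, shown to satisfy a second-order equation, and shown to be nondegenerate. The law of $\LX$ is obtained there from a further mixed Poisson kernel, and for tightness the reader is referred to the arguments of~\cite{LSW,HLW}. We use none of these steps. Besides classical facts, we quote two results, stated in Section~\ref{sec:prelim}: the convergence of ordinary LERW, and the discrete boundary Harnack principle that is also used in~\cite{LW}.

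\medbreak
We close the introduction with the earlier work on which the argument draws.
\begin{itemize}
\item Lawler, Schramm and Werner~\cite{LSW} proved that LERW converges to $\SLE_2$, with a normalized Poisson kernel as observable. They remarked that a reflecting arc should add a drift. Zhan~\cite{Zhan} treated multiply connected domains. Han, Liu and Wu~\cite{HLW} proved the case $N=2$ of Theorem~\ref{thm:main} for $C^1$ domains; the limit is then $\SLE_2(-1,-1;-1,-1)$.
\item The closest method is the treatment of massive LERW as a reweighted LERW, proposed in~\cite{BBK,MS} and carried out by Chelkak and Wan~\cite{CW}. There too the density contains a factor due to loops, which does not appear in the drift. We apply this idea to a change of boundary conditions, and we control the factor by a submartingale bound.
\item Karrila~\cite{Karrila} used a discrete Girsanov transform to pass from one branch of the wired UST to several. Reading off $W_t$ and $W_t^2-\kappa t$ from an expansion at infinity is a standard device; see~\cite{LSW,Smirnov}.
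\item That branches avoid a free boundary goes back to Schramm~\cite[Theorem~11.1]{Schramm}, for $C^1$ domains. Our search in Section~\ref{sec:end} is a form of the Peano exploration of the tree. The variational approach to discrete harmonic functions goes back to~\cite{CFL}.
\end{itemize}

\section{The branch: where it starts}\label{sec:start}

We keep the assumptions of Theorem~\ref{thm:main}, and $\delta$ is always small. Let $\LX_\delta$ be the starting point of $\gamma_\delta$.

\begin{proposition}\label{prop:start}
The point $\LX_\delta$ converges in law to $\phi^{-1}(\xi)$, where $\xi$ is uniform on $(0,1)$.
\end{proposition}

\subsection{Green functions}

Let $\Gamma$ be the graph obtained from $\Omega^\delta$ by contracting each wired arc to its own vertex and discarding loops. Our tree is the UST of $\Gamma$. Edges keep their positions in the plane, so a path enters or leaves $A_j^\delta$ at a definite lattice point. Put $F=[x_2x_1]$ and $F^\delta=[x_2^\delta x_1^\delta]$. We write
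\[
\LE^\delta(u,v)=\sum_{xy\text{ edge of }\Omega^\delta}(u(x)-u(y))(v(x)-v(y)),\qquad \LE(u,v)=\int\nabla u\cdot\nabla v,
\]
and $\LE(u)=\LE(u,u)$. The \emph{Green function killed on} a vertex set is the inverse of the Laplacian $\Delta u(x)=\sum_{y\sim x}(u(x)-u(y))$ with zero values on that set. It decreases as the set grows.

We use Wilson's algorithm and the basic theory of electrical networks freely~\cite[Chapters~2 and~4]{LP}. We also use three standard facts about $\delta\Z^2$~\cite{CS}.
\begin{itemize}
\item Bounded discrete harmonic functions have subsequences that converge locally uniformly, together with their gradients, to a harmonic function.
\item A walk started within distance $\eps$ of a connected lattice set of diameter at least $r$ hits that set before moving a distance $r$, with probability tending to $1$ as $\eps/r\to0$ (Beurling's estimate).
\item Dirichlet Green functions converge, locally uniformly off the diagonal, when bounded simply connected domains converge in the Carath\'eodory sense.
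\end{itemize}
Finally, if Jordan curves converge in the metric~\eqref{eq:metric} to a Jordan curve, then the normalized Riemann maps converge uniformly on the closed disc (Rad\'o's theorem~\cite[Theorem~2.11]{Pom}).

The next formula is classical.

\begin{lemma}\label{lem:path}
In a finite connected graph, let $(\eta_0,\ldots,\eta_n)$ be a self-avoiding path with specified edges, and let $b\neq\eta_0$ be a vertex. Let $G_k$ be the Green function killed on $\{\eta_0,\ldots,\eta_{k-1}\}$. The UST path from $\eta_0$ to $b$ begins with $\eta$ with probability
\[
G_n(\eta_n,b)\prod_{k=1}^{n-1}G_k(\eta_k,\eta_k).
\]
\end{lemma}

\begin{proof}
Contract the first $n-1$ edges one at a time. By Kirchhoff's formula, the product is the probability that they all belong to the tree. Given this, the rest is the UST of the contracted graph. By Wilson's algorithm, its path from $b$ to the contracted vertex arrives through the last edge of $\eta$ with probability $G_n(b,\eta_n)$.
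\end{proof}

\subsection{Convergence of the potential}

Let $\eta$ be a curve in $\overline\Omega\setminus F$ that starts on $A_1$; it may be a single point. Let $\Omega_\eta$ be the component of $\Omega\setminus\eta$ whose boundary contains $F$. Let $\phi_\eta$ be its slit map, with the same marked points, and let $K_\eta=\LE(\Im\phi_\eta)$ be the height of the rectangle.

Suppose that $u$ is smooth on $\Omega_\eta$ and has finite energy. Suppose also that it extends continuously to the boundary away from the free arcs, and is constant on each $(x_{2j-1}x_{2j})$ with $j\ge2$. Then
\begin{equation}\label{eq:vertical}
\LE(u,\Im\phi_\eta)=u(A_N)-\int_0^1u(\phi_\eta^{-1}(x))\,\ud x .
\end{equation}
Indeed, the left side is the integral of $\partial_y(u\circ\phi_\eta^{-1})$ over the rectangle. Integrate along vertical lines; the slits contribute nothing, since $u$ has the same value on both sides.

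\begin{lemma}\label{lem:potential}
Let $\eta^\delta\to\eta$ be lattice paths starting on $A_1^\delta$. Let $h^\delta=G(\cdot,A_N^\delta)$, where $G$ is the Green function of $\Gamma$ killed on $A_1^\delta\cup\eta^\delta$. Then $h^\delta\to\Im\phi_\eta$ locally uniformly in $\Omega_\eta$, and $\LE^\delta(h^\delta)\to K_\eta$. Moreover, the effective resistance in $\Gamma$ between any two wired arcs stays bounded as $\delta\to0$.
\end{lemma}

\begin{proof}
We have $h^\delta=\lambda^\delta/\LE^\delta(\lambda^\delta)$, where $\lambda^\delta$ minimizes the energy among functions on $\Gamma$ equal to $0$ on $A_1^\delta\cup\eta^\delta$ and to $1$ on $A_N^\delta$. Let $\lambda=\Im\phi_\eta/K_\eta$, extended by zero to a continuous function on $\overline\Omega$. It suffices to show that $\lambda^\delta\to\lambda$ and $\LE^\delta(\lambda^\delta)\to\LE(\lambda)=1/K_\eta$.

Choose a smooth $\theta:[0,1]\to[0,1]$ that fixes $0$ and $1$, has $|\theta'|\le1+\eps$, and is constant near each value $\lambda(A_j)$. By Rad\'o's theorem there are conformal maps $\Phi$, from Jordan domains containing $\overline\Omega$ onto $\Omega$, that are uniformly as close to the identity as we wish. For such a map, $\theta\circ\lambda\circ\Phi$ is smooth near $\overline\Omega$, constant near each $A_j$, and zero near $\eta$. Its energy is at most $(1+\eps)^2\LE(\lambda)$ by conformal invariance. Using it as a competitor and letting $\eps\to0$, we get $\limsup\LE^\delta(\lambda^\delta)\le\LE(\lambda)$.

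Now pass to a subsequence along which the values $\lambda^\delta(A_j^\delta)$ converge and $\lambda^\delta\to u$ in $\Omega_\eta$. By Beurling's estimate, $u$ has the corresponding constant boundary values on the open wired arcs, and boundary value zero on $\eta$. By convergence of the gradients,
\[
\LE(u)\le\liminf\LE^\delta(\lambda^\delta)\le\LE(\lambda).
\]
But~\eqref{eq:vertical} gives $\LE(u,\lambda)=\LE(\lambda)$, so $\LE(u-\lambda)=\LE(u)-\LE(\lambda)\le0$. Hence $u=\lambda$, and the energies converge.

In the same way, every subsequential limit of the unit voltage between two wired arcs is nonconstant. The energies of these voltages are therefore bounded below, which is the last assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:start}}

Take $\eta$ to be a single point. By Lemma~\ref{lem:path}, the first edge of $\gamma_\delta$ is $xv$, where $x\in A_1^\delta$, with probability $h^\delta(v)$. Let $\chi$ be smooth on $\C$ and zero near $A_2\cup\cdots\cup A_N$. Since $h^\delta$ is harmonic off the wired arcs, summation by parts gives
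\[
\E[\chi(\LX_\delta)]=-\LE^\delta(h^\delta,\chi)\longrightarrow-\LE(\Im\phi,\chi)=\int_0^1\chi(\phi^{-1}(x))\,\ud x .
\]
The last equality is~\eqref{eq:vertical}. For the limit, the gradients converge on compact subsets of $\Omega$. Since the total energies converge too, $h^\delta$ has little energy outside a large compact set, and the Cauchy--Schwarz inequality disposes of that part. \qed

\section{The branch: how it ends}\label{sec:end}

Call an event \emph{negligible} if its probability $p(\delta,\eps)$ satisfies $\lim_{\eps\to0}\limsup_{\delta\to0}p(\delta,\eps)=0$.

\begin{proposition}\label{prop:end}
Fix $r>0$. It is negligible that the part of $\gamma_\delta$ after its first visit to the $\eps$-neighborhood of $F^\delta$ has diameter greater than $r$.
\end{proposition}

The arc $F^\delta$ consists of $A_2^\delta,\ldots,A_N^\delta$ and the free arcs, so this follows from Lemmas~\ref{lem:wired} and~\ref{lem:free} below. Both use the cutoff $\ell_{x,s,r}(y)$ that equals $0$ for $|y-x|\le s$, equals $1$ for $|y-x|\ge r$, and is affine in $\log|y-x|$ in between. For $\delta\le s\le r/2$,
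\begin{equation}\label{eq:cutoff}
\LE^\delta(\ell_{x,s,r})\le \frac{C}{\log(r/s)} .
\end{equation}

\subsection{Wired arcs}

\begin{lemma}\label{lem:walk}
Let $i\ne j$, and let $S$ be the random walk on $\Gamma$ from $A_i^\delta$, stopped when it enters $A_j^\delta$ at a point $p$. Fix a small $r>0$.
\begin{enumerate}[label=(\alph*)]
\item For small $\delta$ and all $x\in A_j^\delta$, the walk visits $B(x,r)$ with probability at most $C/\log(1/r)$.
\item It is negligible that $S$ leaves $B(p,r)$ after first coming within $\eps$ of $A_j^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut $S$ into excursions from $A_i^\delta$. Their mean number is $\deg(A_i^\delta)$ times the resistance between the two arcs, and this resistance is bounded. Before the walk stops, it does not matter whether $A_j^\delta$ is contracted. So an excursion visits $B(x,r)$ with probability at most $c/\deg(A_i^\delta)$, where $c$ is the conductance between $A_i^\delta$ and $B(x,r)$ with $A_j^\delta$ left uncontracted. The cutoff $\ell_{x,r,r_0}$, with $r_0$ a fixed number smaller than the distances between wired arcs, gives $c\le C/\log(1/r)$.

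(b) Let $v$ be the first vertex of $S$ within $\eps$ of $A_j^\delta$. By (a), with probability at least $1-C/\log(1/s)$, it is at distance at least $s$ from both ends of $A_j^\delta$. For small $\eps$ and $\delta$, its distance from the rest of $\partial\Omega^\delta$ is then bounded below in terms of $s$. Apply Beurling's estimate at $v$, and then let $s\to0$.
\end{proof}

\begin{lemma}\label{lem:wired}
It is negligible that $\gamma_\delta$ comes within $\eps$ of a marked point. For fixed $r>0$ and $j\ge2$, it is negligible that the part of $\gamma_\delta$ after it first comes within $\eps$ of $A_j^\delta$ has diameter greater than $2r$.
\end{lemma}

\begin{proof}
Fix $j\in\{1,\ldots,N\}$. Run Wilson's algorithm with root $A_j^\delta$, using independent walks $S$ from $A_1^\delta$ and $S'$ from $A_N^\delta$, both continued until they hit the root. Let $\beta$ be the loop erasure of $S$, and let $m$ be the first vertex of $\beta$ visited by $S'$. The tree path from $A_1^\delta$ to $A_N^\delta$ consists of $\beta$ up to $m$ and the loop erasure of $S'$ up to $m$. So the first assertion follows from Lemma~\ref{lem:walk}(a), applied to the ends of $A_j^\delta$.

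Now let $j\ge2$, and let $p,p'$ be the endpoints of $S,S'$. (If $j=N$, then $S'$ is trivial and $m$ is the root; ignore the conditions involving $S'$ or $p'$.) By Lemma~\ref{lem:walk} and independence, the following hold outside a negligible event and an event of probability at most $C/\log(1/r)$:
\begin{itemize}
\item $S'$ avoids $B(p,r)$, and $S$ avoids $B(p',r)$;
\item after coming within $\eps$ of $A_j^\delta$, the walk $S$ stays in $B(p,r)$, and $S'$ stays in $B(p',r)$.
\end{itemize}
Recall that a loop erasure lists its vertices in the order of their last visits. If $m$ is not the root, then each walk makes all its visits to $m$ before coming within $\eps$ of $A_j^\delta$. In this case $\gamma_\delta$ never comes that close. If $m$ is the root, then $\gamma_\delta$ is an initial segment of $\beta$, which stays in $B(p,r)$ after coming within $\eps$ of $A_j^\delta$. Since the event in the statement grows as $r$ decreases, we conclude by letting $r\to0$.
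\end{proof}

\subsection{Free arcs}

\begin{lemma}\label{lem:free}
It is negligible that $\gamma_\delta$ comes within $\eps$ of a free arc.
\end{lemma}

\begin{proof}
Explore the tree by depth-first search from $A_1^\delta$, asking about one edge at a time whether it is in the tree. Examine the edges at each vertex from left to right. At $A_1^\delta$ this means from $x_1^\delta$ to $x_2^\delta$, and at other vertices it means clockwise from the edge of arrival.

Let $H$ be a list of answers at a time when $A_N^\delta$ is still undiscovered. Contract the edges found present, delete those found absent, and let $\mathcal R(H)$ be the resulting resistance between $A_1^\delta$ and $A_N^\delta$. By Kirchhoff's theorem, $\mathcal R(H)=t_2(H)/t_1(H)$. Here $t_1(H)$ counts the spanning trees of $\Gamma$ compatible with $H$, and $t_2(H)$ counts the compatible two-component spanning forests separating $A_1^\delta$ from $A_N^\delta$. Stop the search the first time that $\mathcal R\ge L$. No set of edges is compatible with two different stopped lists. Summing over these lists gives
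\begin{equation}\label{eq:maximal}
\PP[\mathcal R\text{ reaches }L]=\sum_H\frac{t_1(H)}{t_1(\emptyset)}\le\frac1L\sum_H\frac{t_2(H)}{t_1(\emptyset)}\le\frac{\mathcal R(\emptyset)}L\le\frac CL .
\end{equation}

Suppose that $\gamma_\delta$ has a vertex within $\ell^1$-distance $\eps$ of the free arcs, and let $v$ be the first one. By Lemma~\ref{lem:wired}, we may assume that $v$ is at distance at least $r$ from the wired arcs, at a cost in probability that tends to zero with $r$. Let $\pi$ be a shortest lattice path from $v$ to the free arcs. The branch up to $v$, followed by $\pi$, is a crosscut of $\Omega^\delta$ that avoids $A_2^\delta,\ldots,A_N^\delta$. We may assume that $A_N^\delta$ is on its left; the other case is handled by the search from right to left.

Consider the moment when the search reaches $v$. The vertex $A_N^\delta$ is undiscovered. Every unexamined edge at a discovered vertex either is incident to $v$ or leaves the branch on its right. Put $u=\ell_{v,2\eps,r}$ on the undiscovered vertices strictly to the left of the crosscut, and $u=0$ on all other vertices. Then $u$ is constant on each wired arc, vanishes on the discovered vertices, and equals $1$ on $A_N^\delta$. An unexamined edge joining the two classes of vertices has an endpoint on $\pi$, so the cutoff vanishes at both its ends. Thus the energy of $u$ on the edges not deleted is at most $\LE^\delta(\ell_{v,2\eps,r})$.

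By~\eqref{eq:cutoff}, at this moment $\mathcal R\ge C^{-1}\log(r/2\eps)$. By~\eqref{eq:maximal}, this has probability at most $C/\log(r/2\eps)$. Let $\eps\to0$ and then $r\to0$.
\end{proof}

\section{The branch: its driving function}\label{sec:drive}

\begin{proposition}\label{prop:drive}
The curves $\gamma_\delta$ are tight. Every subsequential limit $\gamma$ is simple, meets $\partial\Omega$ only at its endpoints, and satisfies part~(2) of Theorem~\ref{thm:main}.
\end{proposition}

\subsection{Preliminaries}\label{sec:prelim}

Here are the two results that we quote.

\begin{theorem}[{\cite[Theorem~3.9]{LSW}}]\label{thm:lsw}
Let $D_n\ni0$ be simply connected domains bounded by edges of $\Z^2$, whose inner radii about $0$ tend to infinity. Let $\psi_n$ map $D_n$ conformally onto the unit disc, with $\psi_n(0)=0$ and $\psi_n'(0)>0$. The image under $\psi_n$ of the reversed LERW from $0$ to $\partial D_n$ converges in law, for the metric~\eqref{eq:metric}, to radial $\SLE_2$ started at a uniform point.
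\end{theorem}

We need only the following consequence, which uses Rad\'o's theorem and the simplicity of $\SLE_2$~\cite{RS}. For $z\in\Omega$, the reversed LERW from $z$ to $\partial\Omega^\delta$ converges in law to a simple curve that meets $\partial\Omega$ only at its starting point. (In discrete expressions, $z$ stands for a nearest vertex.)

\begin{theorem}[{\cite[Corollary~3.8]{CW}}]\label{thm:bhp}
For each $\theta>1$ there is $M$ with the following property. Let $D\subset\delta\Z^2$ be a simply connected discrete domain, $b$ a boundary point, $r>\delta$, and $z\in D\setminus B(b,Mr)$. Let $H_1,H_2$ be positive in $D$ and harmonic in $D\setminus\{z\}$. Suppose that they vanish at all boundary points, except possibly those adjacent to the component of $z$ in $D\setminus B(b,Mr)$. Then $H_1/H_2$ varies by a factor of at most $\theta$ along any lattice path in $D\cap B(b,r)$ that starts next to $b$.
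\end{theorem}

About $\PartF$ we need only that it is positive and smooth. By the Schwarz--Christoffel formula, $\PartF(w;\by)=Q(w)\prod_k|w-y_k|^{-1/2}>0$, where $Q$ is a real polynomial of degree at most $N-2$ satisfying
\[
\int_{y_{2j-1}}^{y_{2j}}Q(u)\prod_k|u-y_k|^{-1/2}\,\ud u=\mathbf 1_{\{j=1\}},\qquad 1\le j\le N-1 .
\]
This linear system for $Q$ depends smoothly on $\by$. It is invertible, because a solution of the homogeneous system has a root in each of the $N-1$ intervals. So $\PartF$ is smooth, and~\eqref{eq:sde} has a unique solution until $\varphi(x_1)$ or $\varphi(x_2)$ is swallowed.

\subsection{The density of ordinary LERW}

Fix a homeomorphism $\Psi$ of the plane that maps $\Omega$ onto the upper half of the unit disc and $A_1$ onto $[-1,1]$. Fix $a\in(0,1)$ and $z\in\Omega$ with $|\Psi(z)|>a$. Constants may now depend on $a$ and $z$, but not on $\delta$ or on the path.

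Write $\gamma_0,\gamma_1,\ldots$ for the vertices of $\gamma_\delta$, and let $\tau$ be the first $n$ with $|\Psi(\gamma_n)|\ge a$. We work on the event $\{\tau\ge1\}$, where $\gamma_1,\ldots,\gamma_\tau$ are interior vertices. For $1\le n\le\tau$, define two Green functions:
\begin{itemize}
\item $G_n$ is that of $\Gamma$, killed on $A_1^\delta\cup\{\gamma_1,\ldots,\gamma_{n-1}\}$;
\item $G_n^0$ is that of $\Omega^\delta$, killed on $\partial\Omega^\delta\cup\{\gamma_1,\ldots,\gamma_{n-1}\}$.
\end{itemize}
Put $h_n=G_n(\cdot,A_N^\delta)$, and
\[
R_n(z)=\frac{G_n^0(\gamma_n,z)}{h_n(\gamma_n)},\qquad
Y_n=\prod_{k=1}^{n-1}\frac{G_k^0(\gamma_k,\gamma_k)}{G_k(\gamma_k,\gamma_k)} .
\]
Since $G_k^0\le G_k$, the sequence $Y_n\in(0,1]$ is nonincreasing. It does not depend on $z$, and $Y_{n+1}$ is determined by the first $n$ steps.

Let $\QQ$ be the law of the reversed LERW from $z$ to $\partial\Omega^\delta$. This is the path from the boundary to $z$ in the fully wired UST. Applying Lemma~\ref{lem:path} to both trees, we obtain
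\begin{equation}\label{eq:density}
\QQ[\gamma_0,\ldots,\gamma_n]=R_n(z)\,Y_n\;\PP[\gamma_0,\ldots,\gamma_n].
\end{equation}

\begin{lemma}\label{lem:ratio}
For small $\delta$ and $1\le n\le\tau$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $C^{-1}h_n\le G_n^0(\cdot,z)\le Ch_n$ at all neighbors of $\gamma_{n-1}$. In particular, $C^{-1}\le R_n(z)\le C$.
\item For each $\theta>1$ there is $r>0$, independent of $\delta$ and of the path, such that $G_n^0(\cdot,z)/h_n$ varies by a factor of at most $\theta$ along $\gamma_n,\gamma_{n+1},\ldots$, until the branch leaves $B(\gamma_{n-1},r)$ or hits $\partial\Omega^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a<a_1<a_2<a_3<|\Psi(z)|$, and lattice crosscuts $S_1,S_2,S_3$ of $\Omega^\delta$ converging to the arcs $\overline\Omega\cap\{|\Psi|=a_i\}$. Let $D$ be the component of $z$ among the interior vertices other than $\gamma_1,\ldots,\gamma_{n-1}$. Both $G_n^0(\cdot,z)$ and $h_n$ are positive in $D$ and harmonic in $D\setminus\{z\}$. They vanish on the boundary of $D$, except possibly on $F^\delta$. Any path in $D$ from a neighbor of $F^\delta$ to $z$ can be rerouted along $S_3$ so that it does not cross $S_3$. Hence Theorem~\ref{thm:bhp} applies, with a uniform radius, at the two ends of $S_2$. It also applies at $\gamma_{n-1}$ whenever $\gamma_n\in D$.

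On $S_2$, each of our two functions lies between the functions obtained by replacing the path with a single point of $A_1^\delta$ and with $S_1$. These bounds have positive limits, by Lemma~\ref{lem:potential} and the convergence of Dirichlet Green functions. So the ratio is bounded above and below on $S_2$ away from its ends. Theorem~\ref{thm:bhp} extends the bounds to all of $S_2$. In the region cut off by $S_2$, both functions vanish on $A_1^\delta\cup\{\gamma_1,\ldots,\gamma_{n-1}\}$ and are harmonic elsewhere. The maximum principle gives (a).

Since $h_n(\gamma_n)>0$, part (a) shows that $\gamma_n\in D$. Theorem~\ref{thm:bhp} at $\gamma_{n-1}$ now gives (b).
\end{proof}

By (a), the laws $\PP$ and $\QQ$ allow the same steps up to time $\tau$. So~\eqref{eq:density} shows that
\begin{equation}\label{eq:mart}
\big(R_{n\wedge\tau}(z)\,Y_{n\wedge\tau}\big)_{n\ge1}\quad\text{is a bounded $\PP$-martingale on }\{\tau\ge1\}.
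\end{equation}
This already controls $Y$. Indeed, for $1\le n<\tau$,
\[
\E[R_{n+1}(z)-R_n(z)\mid\gamma_0,\ldots,\gamma_n]=R_n(z)\Big(\frac{Y_n}{Y_{n+1}}-1\Big)\ge C^{-1}\log\frac{Y_n}{Y_{n+1}} .
\]
Summing over $n$ and using $R_\tau(z)\le C$, we get
\begin{equation}\label{eq:entropy}
\E[\log(1/Y_\tau);\,\tau\ge1]\le C .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:drive}}

\paragraph{Tightness.}
Let $E\subset\{\tau\ge1\}$ be an event determined by the path up to time $\tau$. By~\eqref{eq:density} and~\eqref{eq:entropy}, for every $L>1$,
\[
\PP[E]\le \frac{C}{\log L}+CL\,\QQ[E].
\]
Thus, on $\{\tau\ge1\}$, the laws of the stopped path under $\PP$ are contiguous to its laws under $\QQ$. Contiguity transfers tightness, and it makes subsequential limits absolutely continuous. By Theorem~\ref{thm:lsw}, the stopped branches are therefore tight, and their limits are simple curves that meet $\partial\Omega$ only at their starting points. On $\{\tau=0\}$ the stopped branch is a single point.

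When $a$ is close to $1$, the vertex $\gamma_\tau$ is close to $F^\delta$. By Proposition~\ref{prop:end}, the rest of the branch is then small with high probability. So the curves $\gamma_\delta$ are tight, and any subsequential limit $\gamma$ ends at its first visit to $F$. It follows that $\gamma$ is simple and meets $\partial\Omega$ only at its endpoints. It starts at a point $\LX\in(x_1x_2)$ and ends on $A_2\cup\cdots\cup A_N$.

Parameterize $\gamma$ by $t\in[0,T]$ so that $\varphi(\gamma[0,t])$ has half-plane capacity $2t$. Then $T$ is the first time that $\varphi(x_1)$ or $\varphi(x_2)$ is swallowed. Let $g_t$ be the Loewner maps and $W_t$ the driving function. Put $V_t^j=g_t(\varphi(x_j))$ and $Z_t=\PartF(W_t;V_t)$.

\paragraph{The limiting martingales.}
Let $\sigma<T$ be the first time that $|\Psi(\gamma)|\ge a$. For all but countably many $a$, the curve almost surely exceeds the level $a$ immediately after $\sigma$. Fix such an $a$ and condition on $|\Psi(\LX)|<a$. By Proposition~\ref{prop:start}, equality has probability zero, so this corresponds to conditioning on $\tau\ge1$. From now on all processes are stopped at $\sigma$, and $t$ stands for $t\wedge\sigma$ in formulas.

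By Rad\'o's theorem, choose conformal maps $\varphi_\delta:\Omega^\delta\to\HH$ with $\varphi_\delta^{-1}\to\varphi^{-1}$ uniformly. Let $n_t$ be the minimum of $\tau$ and the first $n\ge1$ at which the image of the branch under $\varphi_\delta$ has capacity at least $2t$. Pass to a further subsequence and a coupling in which, almost surely, $\gamma_\delta\to\gamma$ and $Y_{n_q}$ converges for every rational $q>0$. Then $\gamma_\delta$ stopped at step $n_t$ converges to $\gamma[0,t]$. Define
\[
Y_t=\lim_{q\downarrow t}\lim_{\delta\to0}Y_{n_q}.
\]
This process is right-continuous and nonincreasing. By~\eqref{eq:entropy} and Fatou's lemma, its infimum is almost surely positive.

Let $\zeta=\varphi(z)$. We claim that
\begin{equation}\label{eq:limit}
R_{n_t}(z)\longrightarrow-\frac1{\pi Z_t}\Im\frac1{g_t(\zeta)-W_t}.
\end{equation}
To see this, take a point $v$ on $\gamma$ slightly beyond $\gamma(t)$, and vertices $v^\delta\to v$ on $\gamma_\delta$. Since $\gamma$ is simple, $v$ lies in $\Omega\setminus\gamma[0,t]$. Put $\xi=g_t(\varphi(v))$. Lemma~\ref{lem:potential} and the convergence of Dirichlet Green functions give
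\[
\frac{G^0_{n_t}(v^\delta,z)}{h_{n_t}(v^\delta)}\longrightarrow
\frac{1}{2\pi\Im f(\xi;V_t)}\log\left|\frac{\xi-\overline{g_t(\zeta)}}{\xi-g_t(\zeta)}\right| .
\]
By Lemma~\ref{lem:ratio}(b), the left side differs from $R_{n_t}(z)$ by a factor that tends to $1$ as $\delta\to0$ and then $v\to\gamma(t)$. As $v\to\gamma(t)$ we have $\xi\to W_t$, and the right side tends to the expression in~\eqref{eq:limit}. This proves the claim.

Set $U_t=Y_t/Z_t$, and use the usual augmentation of the filtration generated by $\gamma$ and $Y$. By bounded convergence, \eqref{eq:mart} passes to the limit at rational times, and right-continuity extends it to all times. Hence
\begin{equation}\label{eq:contmart}
U_t\,\Im\frac1{g_t(\zeta)-W_t}\quad\text{is a bounded martingale.}
\end{equation}
Since $\varphi^{-1}(\infty)\in F$, this holds for all sufficiently large $\zeta\in\HH$, with the same process $U$.

\paragraph{The drift.}
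The hulls up to time $\sigma$ stay in a fixed bounded set. So $\sigma$ and $W$ are bounded, and uniformly as $\zeta\to\infty$,
\[
\frac1{g_t(\zeta)-W_t}=\frac1\zeta+\frac{W_t}{\zeta^2}+\frac{W_t^2-2t}{\zeta^3}+O(|\zeta|^{-4}).
\]
Let $\zeta\to\infty$ along the ray of argument $\pi/4$ in~\eqref{eq:contmart}. We find in turn that
\[
U_t,\qquad U_tW_t,\qquad U_t(W_t^2-2t)
\]
are bounded martingales. Let $\widetilde\PP$ be the probability measure with density $U_\sigma/U_0$ with respect to $\PP$. It is equivalent to $\PP$, because $U_\sigma>0$. Under $\widetilde\PP$, the process $W$ is a continuous martingale with $\langle W\rangle_t=2t$.

The density process of $\PP$ with respect to $\widetilde\PP$ is $D_t=U_0Z_t/Y_t$. The processes $V$ and $1/Y$ have finite variation, so they do not contribute to the covariation of $D$ with the continuous process $W$. It\^o's formula gives
\[
\frac{\ud[W,D]_t}{D_{t-}}=2(\partial_w\log\PartF)(W_t;V_t)\,\ud t .
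\]
By Girsanov's theorem~\cite[Theorem~III.3.11]{JS},
\[
W_t-2\int_0^t(\partial_w\log\PartF)(W_s;V_s)\,\ud s
\]
is a continuous local martingale under $\PP$, with quadratic variation $2t$.

This process is adapted to $\gamma$, so the same is true in the filtration of $\gamma$ alone. We may therefore let $a\uparrow1$, and then $\sigma\uparrow T$. By L\'evy's characterization, $W$ solves~\eqref{eq:sde} on $[0,T)$, possibly on an extension of the probability space. The Brownian motion $B$ is independent of $\LX$, since $\LX$ is known at time zero. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:start} and~\ref{prop:drive}, the branches are tight and every subsequential limit has the stated properties. These properties determine the law of the limit, because~\eqref{eq:sde} has a unique solution and a simple curve is determined by its driving function.
\end{proof}

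\end{document}
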